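\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\os}{\mathrm{Osc}}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{proof}[1]{\par\medskip\noindent{\bf Proof #1.}\ }{\qed}
\newenvironment{remarks}{\par\medskip\refstepcounter{theorem}\noindent{\bf Remarks~\thetheorem}\ }{\par\medskip}

\begin{document}

\title{An elementary proof of the lower bound\\ for local oscillations of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ayache proved that, almost surely and around every point, the oscillation at scale $r$ of a Hermite process with self-similarity exponent $h$ is at least $r^h$ up to a logarithmic factor. In particular the paths are nowhere differentiable. We give a short proof of this theorem, starting from the definition of the multiple Wiener integral. An increment of the process is a polynomial, with deterministic leading coefficient, in one Gaussian variable independent of the past, and it suffices to factor this polynomial. The proof also improves the logarithmic factor: for every rank, it gives a lower bound of order $(r/|\log r|)^h$.
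\end{abstract}

\noindent{\small{\bf Running Title:} Oscillations of Hermite processes, an elementary proof.}

\noindent{\small{\bf Key Words.} Multiple Wiener integral, Hermite process, small ball probability, local oscillation, nowhere differentiability.}

\section{Introduction and statement of the main result}
\label{sec:intro}

Fix an integer $N\ge 1$, a number $H\in\big(1-1/(2N),1\big)$ and a two-sided standard Brownian motion $B$ on a complete probability space $(\Omega,\F,\P)$. Write $I_N$ for the multiple Wiener integral of order $N$ with respect to $B$. The Hermite process $X=X^{N,H}$ of rank $N$ is given by
\begin{equation}
\label{eq:def}
X(t):=I_N\Big((x_1,\ldots,x_N)\mapsto\int_0^t\prod_{p=1}^N(s-x_p)_+^{H-3/2}\,ds\Big),\qquad t\ge 0,
\end{equation}
where $y_+^\alpha$ stands for $y^\alpha$ when $y>0$ and for $0$ otherwise. Rank $1$ gives fractional Brownian motion and rank $2$ the Rosenblatt process. These processes arise as limits in the non-central limit theorems of \cite{DM79,Taq79}. Put
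\[
h:=N(H-1)+1\in(1/2,1).
\]
We shall use two standard identities between finite-dimensional distributions, which come from the scaling and translation invariance of Brownian increments:
\begin{itemize}
\item[(i)] (self-similarity) $\{X(\rho t)\}_{t\ge0}\stackrel{d}{=}\{\rho^hX(t)\}_{t\ge0}$ for every $\rho>0$;
\item[(ii)] (stationary increments) $\{X(t_0+t)-X(t_0)\}_{t\ge0}\stackrel{d}{=}\{X(t)\}_{t\ge0}$ for every $t_0\ge0$.
\end{itemize}
Since $2h>1$, Kolmogorov's criterion provides a continuous version of $X$, and we work with that version. For $0<r\le\tau$, its oscillation at scale $r$ around $\tau$ is
\[
\os\big(X(\omega),\tau,r\big):=\sup\big\{|X(t',\omega)-X(t'',\omega)|\,:\,t',t''\in[\tau-r,\tau+r]\big\}.
\]

By the work of Viens and Vizcarra \cite{VV07}, this quantity is almost surely $O(r^h|\log r|^{N/2})$, locally uniformly in $\tau$. A lower bound valid for every rank was found by Ayache \cite[Theorem~1.1]{Aya20}. Let $S$ be a continuous increasing function on $\R_+$ such that $S(0)\ge2$ and, for all $\varepsilon,\alpha>0$,
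\[
\lim_{z\to+\infty}\frac{z^{\frac{N}{2(1-H)}}}{S(z)}=0,\quad
\lim_{z\to+\infty}\frac{z^{\frac{N}{2(1-H)}+\varepsilon}}{S(z)}=+\infty,\quad
\sup_{z\ge0}\frac{S\big(z+\alpha\log_2(2+z)\big)}{S(z)}<+\infty.
\]
His theorem states that there are a constant $c^*_{N,H}>0$, depending only on $(N,H)$, and an event of probability $1$ on which
\begin{equation}
\label{eq:ayache}
\liminf_{r\to0}\Big\{\Big(r^{-1}\,|\log_2r|\,S\big(|\log_2r|\big)\Big)^h\,\os\big(X(\omega),\tau,r\big)\Big\}\ge c^*_{N,H}
\quad\mbox{for all $\tau>0$.}
\end{equation}

The proof in \cite{Aya20} selects widely spaced increments and splits each of them into a main part and a remainder, the main parts being independent. After estimating the variances, it bounds the main parts from below and the remainders from above by means of two inequalities for Wiener chaos that rest on hypercontractivity \cite[Theorems~6.7 and~6.9]{Jan97}. The function $S$ is the spacing needed to make the remainders negligible. Loosveldt \cite{Loo23} carried this splitting over to multifractional Hermite processes.

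For $N=2$ there is another route, through local times. Kerchev, Nourdin, Saksman and Viitasaari \cite{KNSV21} estimate them by a spectral analysis specific to the second chaos, and the uniform bound in their Theorem~1.4 yields oscillations of order at least $r^h|\log r|^{-2h}$. For arbitrary rank, Malliavin calculus has been used to show that the finite-dimensional distributions of $X$ have densities \cite{LNNT25}, and that these densities are smooth \cite{Mol26}. These two conclusions concern a fixed number of increments, whereas we shall need a probability bound that decays geometrically with their number.

Our proof does not try to make the increments independent. It rests on the following observation. {\em The increment $X(k+1)-X(k)$ is a polynomial of degree $N$ in the single Gaussian variable $B(k+1)-B(k)$, and its leading coefficient is a deterministic positive constant. The rest of the noise, including the whole past, only moves the $N$ roots.} Wherever the roots lie, a Gaussian variable is unlikely to fall close to one of them. This applies to consecutive increments, so there is no spacing to choose and no remainder to estimate, and hypercontractivity is not needed.

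The tools that go with this observation are classical. Restricting a Wiener functional to lines is the basic idea of the stratification method \cite{DLS98}. Lemma~\ref{lem:poly} is a crude form of the estimates of P\'olya and Cartan for the set where a polynomial is small; see \cite{CW01} for several variables. Successive conditioning is the usual way to bound small ball probabilities of Gaussian processes from above \cite{MR95}, and the passage from such a bound to uniform irregularity follows Cs\"org\H{o} and R\'ev\'esz \cite{CR79}. The fact that earlier values of $X$ do not involve the newest noise also underlies the local nondeterminism property of \cite{LNNT25}.

The result is that (\ref{eq:ayache}) holds even without the factor $S$. Set
\begin{equation}
\label{eq:const}
b:=\frac{(4N)^{-N}}{(H-1/2)^N\,\big(N(H-1/2)+1\big)}>0.
\end{equation}

\begin{theorem}
\label{thm:main}
There is an event $\Omega^*$ of probability $1$ such that, for every $\omega\in\Omega^*$ and every compact interval $K\subset(0,+\infty)$,
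\begin{equation}
\label{eq:main}
\liminf_{r\to0}\Big\{\big(r^{-1}\,|\log_2r|\big)^h\,\inf_{\tau\in K}\os\big(X(\omega),\tau,r\big)\Big\}\ge 2^{-h}\,b.
\end{equation}
\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(a)] Theorem~\ref{thm:main} contains Ayache's theorem. Indeed, every $\tau>0$ lies in some $K$, and $S\ge2$, so (\ref{eq:main}) gives (\ref{eq:ayache}) with $c^*_{N,H}=2^{-h}b$. The event $\Omega^*$ depends neither on $\tau$ nor on $S$. Since $S$ tends to infinity, the lower limit in (\ref{eq:ayache}) is in fact $+\infty$.
\item[(b)] For $N=1$ the order $(r/|\log r|)^h$ in (\ref{eq:main}) is known to be exact \cite{WX19}. We make no such claim for $N\ge2$.
\end{itemize}
\end{remarks}

If $|X(t,\omega)-X(\tau,\omega)|=O(|t-\tau|^\mu)$ as $t\to\tau$, for some $\mu>h$, then $\os(X(\omega),\tau,r)=O(r^\mu)$, which is incompatible with (\ref{eq:main}). We thus recover the corollary drawn in \cite{Aya20}.

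\begin{corollary}
For every $\omega\in\Omega^*$, $\tau>0$ and $\mu>h$,
\[
\limsup_{t\to\tau}\frac{|X(t,\omega)-X(\tau,\omega)|}{|t-\tau|^\mu}=+\infty.
\]
In particular, $X(\omega)$ is differentiable at no point of $(0,+\infty)$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We begin by recalling the construction of $I_N$ (see \cite{Ito51} or \cite[Section~1.1.2]{Nua06}). The letter $A$ denotes a bounded interval $(u,v]$, and $|A|:=v-u$, $B(A):=B(v)-B(u)$. A function on $\R^N$ is {\em elementary} if it is a finite sum
\begin{equation}
\label{eq:elem}
f=\sum_i c_i\,\one_{A_{i,1}\times\cdots\times A_{i,N}},
\end{equation}
where, for each $i$, the number $c_i$ is real and the intervals $A_{i,1},\ldots,A_{i,N}$ are pairwise disjoint. For such a function,
\begin{equation}
\label{eq:int}
I_N(f):=\sum_i c_i\prod_{p=1}^N B(A_{i,p}).
\end{equation}
Elementary functions are dense in $L^2(\R^N)$, and $I_N$ extends to a continuous linear map from $L^2(\R^N)$ to $L^2(\Omega)$.

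Let $\F_t$ be the $\sigma$-algebra generated by the null sets and the variables $B(A)$ with $A\subset(-\infty,t]$. The kernel in (\ref{eq:def}) vanishes outside $(-\infty,t]^N$, so it is a limit of elementary functions built from intervals contained in $(-\infty,t]$. Hence $X(t)$ is $\F_t$-measurable.

Throughout the section, $\delta:=(4N)^{-N}$.

\begin{lemma}
\label{lem:poly}
Let $\xi$ be a standard Gaussian variable. Let $Q$ be a real polynomial of degree at most $N$, and let $a$ be its coefficient of degree $N$. Then
\[
\P\big(|Q(\xi)|<\delta|a|\big)\le 1/4.
\]
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:poly}}
If $a=0$ the event is empty. Otherwise write $Q(z)=a\prod_{p=1}^N(z-z_p)$ with complex roots $z_p$. The inequality $|Q(\xi)|<\delta|a|$ forces $|\xi-\mathrm{Re}\,z_p|\le|\xi-z_p|<1/(4N)$ for some $p$. It therefore confines $\xi$ to a union of $N$ intervals of length $1/(2N)$. This set has measure at most $1/2$, and the density of $\xi$ is bounded by $(2\pi)^{-1/2}<1/2$.
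\end{proof}

The next lemma, which is the main step, transfers this bound to a multiple integral conditioned on the past.

\begin{lemma}
\label{lem:cond}
Let $t\in\R$ and $J:=(t,t+1]$. For $f\in L^2(\R^N)$, put $a_t(f):=\int_{J^N}f(x)\,dx$. Then, for every event $E\in\F_t$,
\begin{equation}
\label{eq:cond}
\P\Big(E\cap\big\{|I_N(f)|<\delta\,|a_t(f)|\big\}\Big)\le\P(E)/4.
\end{equation}
\end{lemma}

\begin{proof}{of Lemma~\ref{lem:cond}}
Set $\xi:=B(J)$ and $W(A):=B(A)-|A\cap J|\,\xi$. These variables are centered and jointly Gaussian, $\xi$ has variance $1$, and $\E\big(W(A)\,\xi\big)=0$ for every $A$. So $\xi$ is independent of the $\sigma$-algebra $\G$ generated by all the $W(A)$ and the null sets. Moreover $\F_t\subset\G$, because $W(A)=B(A)$ when $A\subset(-\infty,t]$.

Suppose first that $f$ is the elementary function (\ref{eq:elem}). By (\ref{eq:int}),
\[
I_N(f)=Q(\xi),\qquad\mbox{where}\quad Q(z):=\sum_i c_i\prod_{p=1}^N\big(|A_{i,p}\cap J|\,z+W(A_{i,p})\big).
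\]
The coefficients of $Q$ are $\G$-measurable, and that of degree $N$ equals $\sum_i c_i\prod_p|A_{i,p}\cap J|=a_t(f)$. Since $\xi$ is independent of $\G$, Lemma~\ref{lem:poly} gives
\[
\P\big(|I_N(f)|<\delta\,|a_t(f)|\ \big|\ \G\big)\le1/4\quad\mbox{almost surely.}
\]
Integrating over $E\in\G$ proves (\ref{eq:cond}) in this case.

For general $f$, take elementary functions $f_m\to f$ in $L^2(\R^N)$. Then $a_t(f_m)\to a_t(f)$ by the Cauchy--Schwarz inequality and, after passing to a subsequence, $I_N(f_m)\to I_N(f)$ almost surely. Outside a null set, the strict inequality $|I_N(f)|<\delta|a_t(f)|$ therefore implies $|I_N(f_m)|<\delta|a_t(f_m)|$ for all large $m$. Fatou's lemma now yields (\ref{eq:cond}).
\end{proof}

\begin{lemma}
\label{lem:ball}
Let $b$ be as in (\ref{eq:const}). For every integer $n\ge1$, the event
\[
E_n:=\Big\{\max_{0\le k<n}|X(k+1)-X(k)|<b\Big\}
\]
has probability at most $4^{-n}$.
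\end{lemma}

\begin{proof}{of Lemma~\ref{lem:ball}}
By (\ref{eq:def}), $X(k+1)-X(k)=I_N(g_k)$ with $g_k(x):=\int_k^{k+1}\prod_{p=1}^N(s-x_p)_+^{H-3/2}\,ds$. As $H>1/2$, Tonelli's theorem gives
\[
a_k(g_k)=\int_k^{k+1}\Big(\int_k^s(s-y)^{H-3/2}\,dy\Big)^N ds
=\int_0^1\Big(\frac{u^{H-1/2}}{H-1/2}\Big)^N du=\frac{b}{\delta}.
\]
Put $E_0:=\Omega$. For each $k\ge0$ the event $E_k$ belongs to $\F_k$, so Lemma~\ref{lem:cond} applies with $t=k$, $f=g_k$ and $E=E_k$. It reads $\P(E_{k+1})\le\P(E_k)/4$, and the claim follows by induction.
\end{proof}

\noindent{\bf End of the proof of Theorem~\ref{thm:main}.}
For integers $j\ge1$ and $k\ge0$, cut the dyadic interval $D_{j,k}:=[k2^{-j},(k+1)2^{-j}]$ into $j$ pieces of length $\rho_j:=2^{-j}/j$, and let
\[
\Lambda_{j,k}:=\max_{0\le l<j}\big|X\big(k2^{-j}+(l+1)\rho_j\big)-X\big(k2^{-j}+l\rho_j\big)\big|.
\]
By stationarity of increments and self-similarity, $\P(\Lambda_{j,k}<b\rho_j^h)=\P(E_j)$. Lemma~\ref{lem:ball} then gives
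\[
\sum_{j\ge1}\ \sum_{0\le k<3^j}\P\big(\Lambda_{j,k}<b\rho_j^h\big)\le\sum_{j\ge1}(3/4)^j<+\infty.
\]
By the Borel--Cantelli lemma, there is an event $\Omega^*$ of probability $1$ such that each $\omega\in\Omega^*$ admits an integer $j_0(\omega)$ with
\begin{equation}
\label{eq:bc}
\Lambda_{j,k}(\omega)\ge b\rho_j^h\qquad\mbox{for all $j\ge j_0(\omega)$ and $0\le k<3^j$.}
\end{equation}

Fix $\omega\in\Omega^*$ and a compact interval $K\subset(0,+\infty)$. For $r\in(0,1)$ let $j:=\lceil|\log_2r|\rceil$, so that $r/2<2^{-j}\le r$ and $j<|\log_2r|+1$. Take $r$ small enough that $r\le\min K$, $j\ge j_0(\omega)$ and $(3/2)^j>\max K$. For any $\tau\in K$, the integer $k:=\lfloor2^j\tau\rfloor$ is then smaller than $3^j$. The interval $D_{j,k}$ contains $\tau$ and has length at most $r$, so it lies in $[\tau-r,\tau+r]$. Hence, by (\ref{eq:bc}),
\[
\os\big(X(\omega),\tau,r\big)\ge\Lambda_{j,k}(\omega)\ge b\,\Big(\frac{2^{-j}}{j}\Big)^h\ge 2^{-h}\,b\,\Big(\frac{r}{|\log_2r|+1}\Big)^h.
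\]
The right-hand side does not depend on $\tau\in K$. Multiplying by $(r^{-1}|\log_2r|)^h$ and letting $r\to0$ gives (\ref{eq:main}).\qed

\end{document}
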